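\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\s}{\mathrm{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bP}{\bar\Pi_\Omega}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\la}{\lessapprox}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[A proof of Fermi's formula]{Hyperfine splitting in non-relativistic QED: a proof of Fermi's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

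\begin{abstract}
We study hydrogen in its rest frame in the standard model of non-relativistic QED, with a dynamical nucleus and with both spins. The ultraviolet cutoff is fixed in units of the electron mass, and there is no infrared cutoff. For small values of the fine-structure constant $\alpha$, we prove that the ground state is unique, and that the spin triplet lies above it at a distance given, to leading order, by Fermi's formula for the $21$-cm line. This distance is of order $\alpha^4$ and does not depend on the cutoff.
\end{abstract}

\maketitle

\section{Introduction}

The magnetic interaction between the electron and the nucleus splits the lowest level of hydrogen into a singlet and a triplet. In quantum mechanics this interaction is added to the Hamiltonian as a contact potential. First order perturbation theory then gives Fermi's formula \cite{Fe,EGS} for the distance between the two levels,
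\begin{equation}\label{eq:Fermi}
\Delta_F := \frac23\, g_1g_2\,\frac{\mu^3}{m_1m_2}\,\alpha^4 .
\end{equation}
Here $m_1,m_2$ are the masses of the electron and of the nucleus, $g_1,g_2$ are their gyromagnetic factors, and $\mu$ is the reduced mass. With $g_1=2$ and the measured values of the other constants, \eqref{eq:Fermi} gives $1418.8$ MHz. The observed frequency of the $21$-cm line is $1420.4$ MHz.

The Hamiltonian of non-relativistic QED contains no contact potential. The spins are coupled only to the quantized field, so that the splitting must come from the exchange of photons. Since photons are massless, neither level is isolated in the spectrum.

Ground states of freely moving atoms were constructed in \cite{AGG,LMS1}, and the twofold degeneracy caused by the electron spin was studied in \cite{HiSp,LMS2}. With both spins present, Amour and Faupin proved that the fourfold degeneracy is lifted \cite{AF1}, and then that the ground state is unique \cite{AF2}. (See \cite{HL} for a general theory of degeneracies lifted at second order.) In \cite{AF1,AF2} the ultraviolet cutoff is fixed in atomic units, that is, it is of the order of the Rydberg energy. The photons then have wavelengths much larger than the atom. The splitting found there is determined by the cutoff and diverges with it, and it is not given by \eqref{eq:Fermi}.

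To obtain Fermi's formula one has to let the field resolve the atom, and the natural choice is a cutoff of the order of the electron mass. The field is then no longer a small perturbation of the atom: the self-energy is of order $\alpha$, the binding energy of order $\alpha^2$, and the effect to be computed of order $\alpha^4$. In this regime the binding energy has been expanded for a static nucleus without spin, see \cite{HS,BCVV}, and \cite{BV} for an electron with spin. Effective spin-spin interactions have been derived in quasi-static limits in which the charges remain smeared on the scale of their motion \cite{Sp,Te}. To our knowledge, neither Fermi's formula nor the uniqueness of the ground state was known for hydrogen with both spins and a cutoff of this size. We prove both.

\subsection{Definition of the model and main results}

We take $\hbar$ and the speed of light equal to $1$, and set $e:=\alpha^{1/2}$. The index $j=1$ refers to the electron and $j=2$ to the nucleus. The charges are $q_1=-e$ and $q_2=e$. The numbers $m_j,g_j>0$ are fixed, and $M:=m_1+m_2$, $\mu:=m_1m_2/M$, $\nu_j:=g_j/(4m_j)$. The Hilbert space at fixed total momentum is
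\[
\mathcal H:=\mathbb C^4\otimes \mathrm L^2(\mathbb R^3,\d r)\otimes\cF ,
\]
where $\cF$ is the symmetric Fock space over $\mathrm L^2(\mathbb R^3\times\{1,2\})$, with vacuum $\Omega$. The triple of Pauli matrices of particle $j$, acting on $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$, is denoted by $S_j$. We write $k$ for $(k,\lambda)$. The symbol $\int\d k$ includes the sum over the polarizations $\lambda$, while $\int \d^3k$ does not.

Fix $0<\Lambda_0\le\Lambda$ and a radial measurable function $\chi$ with $\one_{|k|\le\Lambda_0}\le\chi\le\one_{|k|\le\Lambda}$. A sharp cutoff is allowed. With real transverse polarization vectors $\varepsilon(k)$, let
\[
h(k):=\frac{\chi(k)}{2\pi|k|^{1/2}}\,\varepsilon(k),\qquad b(k):=-\i k\wedge h(k).
\]
The fields are $A=A^++A^-$ and $B=B^++B^-$, where $A^+=(A^-)^*$, $B^+=(B^-)^*$ and
\[
A^-(x):=\int h(k)\ex^{\i k\cdot x}a(k)\,\d k,\qquad B^-(x):=\int \bar b(k)\ex^{\i k\cdot x}a(k)\,\d k .
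\]
Let $H_\ph$, $P_\ph$ and $N$ be the energy, momentum and number of the photons, and let $p:=-\i\nabla_r$. At total momentum $P$, the positions and momenta of the particles are
\[
x_1=\frac{m_2}Mr,\quad x_2=-\frac{m_1}Mr,\quad p_1=p+\frac{m_1}M(P-P_\ph),\quad p_2=-p+\frac{m_2}M(P-P_\ph),
\]
and the Hamiltonian is
\begin{equation}\label{eq:H}
H(P):=\sum_{j=1,2}\Big(\frac1{2m_j}:\!\big(p_j-q_jA(x_j)\big)^2\!:-\,q_j\nu_j\,S_j\cdot B(x_j)\Big)-\frac\alpha{|r|}+H_\ph .
\end{equation}
Wick ordering only subtracts a constant. For small $\alpha$, $H(P)$ is self-adjoint on the domain of $p_1^2+p_2^2+H_\ph$ by the Kato--Rellich theorem. We put $H:=H(0)$ and $E:=\inf\mathrm{spec}(H)$.

Let $\phi_\alpha$ be the normalized positive ground state of $H_r:=p^2/2\mu-\alpha/|r|$. The singlet and the triplet are the eigenspaces of $S_1\cdot S_2$ for the eigenvalues $-3$ and $1$. Let $s_0$ be a normalized singlet vector, and let $\Pi_{\mathrm t}$ be the projection onto the triplet.

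\begin{theorem}\label{thm:main}
There exist $\alpha_c,\eta,C>0$ such that the following holds for all $0<\alpha\le\alpha_c$.
\begin{itemize}
\item[(i)] $E$ is a simple eigenvalue of $H$. It has a normalized eigenvector $\Psi_{\mathrm{gs}}$ with
\[
\|\Psi_{\mathrm{gs}}-s_0\otimes\phi_\alpha\otimes\Omega\|\le C\alpha^\eta .
\]
\item[(ii)] For every normalized triplet vector $s$, there is $\Psi_s\in D(H)$ such that
\[
\|\Psi_s-s\otimes\phi_\alpha\otimes\Omega\|\le C\alpha^\eta,\qquad \|(H-E-\Delta_F)\Psi_s\|\le C\alpha^{4+\eta},
\]
where $\Delta_F$ is given by \eqref{eq:Fermi}.
\end{itemize}
\end{theorem}

Property (ii) determines $\Delta_F$ up to $O(\alpha^{4+\eta})$. It identifies $\Delta_F$ both as the precession frequency of the spins and as the position of the magnetic absorption line of the true ground state.

\begin{corollary}\label{cor}
Let $0<\alpha\le\alpha_c$. For all normalized $s\in\mathbb C^4$ and all $t\in\mathbb R$,
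\[
\big\|\ex^{-\i t(H-E)}(s\otimes\phi_\alpha\otimes\Omega)-(\ex^{-\i t\Delta_F\Pi_{\mathrm t}}s)\otimes\phi_\alpha\otimes\Omega\big\|\le C\alpha^\eta(1+\alpha^4|t|).
\]
Moreover, for each component $S_1^l$ of the electron spin, the spectral measure of $H-E$ in the state $S_1^l\Psi_{\mathrm{gs}}$ gives mass at least $1-C\alpha^\eta$ to the interval $\{|\lambda-\Delta_F|\le\alpha^{4+\eta/2}\}$.
\end{corollary}

\begin{remarks}
$\quad$
\begin{itemize}
\item[(1)] The proof produces the splitting in the form
\begin{equation}\label{eq:Deltachi}
\frac{\alpha\, g_1g_2}{12\pi^2m_1m_2}\int\frac{\chi(k)^2\,\d^3k}{\big(1+k^2/(2\alpha\mu)^2\big)^2}=\Delta_F+O(\alpha^5).
\end{equation}
It is thus due to photons whose momenta are of the order of the inverse Bohr radius $\alpha\mu$. These are precisely the photons that a cutoff of Rydberg size removes.
\item[(2)] The masses and the gyromagnetic factors are arbitrary, so that muonium is covered as well.
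\item[(3)] We treat only the atom at rest, and we do not compute the lifetime of the triplet. The constants $\alpha_c$ and $\eta$ are not optimized, and we do not claim that $\alpha_c>1/137$.
\end{itemize}
\end{remarks}

\subsection{Notations and strategy of the proof}

For $\tau\ge0$, let $\cF_\tau$ be the Fock space of the photons with $|k|\ge\tau$. Let $K_\tau(P)$ be the operator \eqref{eq:H} on $\mathbb C^4\otimes\mathrm L^2(\mathbb R^3)\otimes\cF_\tau$, with $\chi$ replaced by $\chi\one_{|k|\ge\tau}$. We set $K_\tau:=K_\tau(0)$ and $E_\tau:=\inf\mathrm{spec}(K_\tau)$, so that $K_0=H$. As in \cite{AF2}, we first find the splitting in the presence of an infrared cutoff, and then remove this cutoff. We work at the scale
\[
\sigma:=\alpha^{1+\delta},
\]
where $\delta>0$ is small and fixed. It lies below the momenta that matter in \eqref{eq:Deltachi}, and far above the binding energy.

The operator $K_\sigma$ cannot be compared with the non-interacting Hamiltonian, because the self-energy is larger than both $\sigma$ and the atomic gap. Following the idea of \cite{HS,BCVV}, we use dressed free particles as a reference. Their Hamiltonians act on $\mathbb C^2\otimes\cF_\sigma$ and are given by
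\[
H_j(P):=\frac1{2m_j}:\!\big(P-P_\ph-q_jA(0)\big)^2\!:-\,q_j\nu_jS_j\cdot B(0)+H_\ph,\qquad \Sigma_j:=\inf\mathrm{spec}(H_j(0)),
\]
where the fields contain only the modes $|k|\ge\sigma$. We attach the exact photon cloud of each particle to its position, and multiply the two clouds by means of the identification operator of scattering theory \cite{DG}. On such products the self-energies and the mass renormalizations are accounted for exactly, and by rotation invariance they do not depend on the spins. They never have to be expanded. What remains is an operator $\cC$ in which each particle absorbs photons from the cloud of the other.

We control the clouds by iterating the pull-through formula, as in \cite{Fr}. We then prove a lower bound on $K_\sigma-E_\sigma$ adapted to the product states, which shows that four trial vectors give the four lowest eigenvalues up to $o(\alpha^4)$. The only spin-dependent term left at order $\alpha^4$ is the absorption of one photon by $\cC$, and it gives \eqref{eq:Deltachi}. This is done in Section \ref{section:2}. In Section \ref{section:3} we show that the photons with $|k|<\sigma$ are a small perturbation on the energy scale $\alpha^4$.

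We use the notations
\[
T(P):=p_1^2+p_2^2+H_\ph,\qquad T:=T(0),\qquad \pi_j:=p_j-q_jA(x_j).
\]
The projection onto the vacuum sector is $\Pi_\Omega$, and $\bP:=1-\Pi_\Omega$. Components of vectors are written as superscripts, and repeated superscripts are summed. The letters $c,C$ denote positive constants independent of $\alpha$, and $X\lesssim Y$ means $X\le CY$. We write
\[
X\la Y\quad\text{or}\quad X=\tO(Y)\qquad\text{if}\quad |X|\lesssim\alpha^{-C'\delta}\,Y,
\]
with $C'$ independent of $\alpha$ and of $\delta$. Logarithms of $\alpha$ are absorbed in this notation, and $\alpha\la\sigma$. We shall constantly use that, on the shell $\sigma\le|k|\le\Lambda$,
\begin{equation}\label{eq:shell}
\big\||k|^{-t}\big\|_{\mathrm L^q}\la\alpha^{\min(0,\,3/q-t)} .
\end{equation}

\section{The splitting in the presence of an infrared cutoff}\label{section:2}

In this section all Fock spaces and fields carry the infrared cutoff $\sigma$, and we write $K:=K_\sigma$. We prove the following result.

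\begin{theorem}\label{thm:cutoff}
Let $\delta>0$ be small enough. For small $\alpha$, the spectrum of $K$ below $E_\sigma+c\alpha^2$ consists of the simple eigenvalue $E_\sigma$ and of an eigenvalue $E_\sigma+\Delta_\sigma$ of multiplicity $3$, with
\[
\Delta_\sigma=\Delta_F+O(\alpha^{4+3\delta}).
\]
There is a linear map $\Theta$, sending the singlet onto the first eigenspace and the triplet onto the second, such that $\|\Theta s-s\otimes\phi_\alpha\otimes\Omega\|\lesssim e|s|$.
\end{theorem}

\subsection{Preliminary lemmas}

Here we consider a single particle, and omit the index $j$ except on $H_j$ and $\Sigma_j$. Thus $T=P_\ph^2+H_\ph$. We set
\[
G:=H_j(0)-\Sigma_j,\qquad u:=-\frac1m\big(P_\ph+qA(0)\big),
\]
so that $H_j(P)=H_j(0)+P\cdot u+P^2/2m$. The pull-through formula \eqref{eq:pull} holds with
\[
J(k,P)=-q\,h(k)\cdot(u+P/m)-q\nu\,S\cdot b(k).
\]

\begin{lemma}\label{lm:doublet}
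The kernel of $G$ has dimension $2$, and $G\ge\sigma/4$ on its orthogonal complement. There is a unique linear map $\Phi:\mathbb C^2\to\mathrm{Ker}\,G$ with $\Pi_\Omega\Phi s=s\otimes\Omega$. It satisfies $\Phi^*\Phi=Z$, where $Z=1+O(\alpha)$ is a number, and
\[
\Phi^*u\Phi=0,\qquad \|N^{1/2}\Phi\|+\|T^{1/2}\Phi\|+\|u\Phi\|\lesssim e .
\]
Moreover, for all $\psi\in D(T^{1/2})$,
\begin{equation}\label{eq:dual}
|\langle\psi,u\Phi s\rangle|\lesssim e\,\|(T+\alpha)^{1/2}\psi\|\,|s| .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:gap}, $\Pi_\Omega$ is injective on the spectral subspace of $G$ for $[0,\sigma/4)$. This subspace therefore has dimension at most $2$, and $\mathrm{Ker}\,G\neq\{0\}$. The image of $\mathrm{Ker}\,G$ under $\Pi_\Omega$ is invariant under $SU(2)$, hence equal to $\mathbb C^2\otimes\Omega$. This gives the first two claims. The map $\Phi$ commutes with rotations, so that $\Phi^*\Phi$ is a number. Its range is even under parity while $u$ is odd, so that $\Phi^*u\Phi=0$.

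For $\psi\in\mathrm{Ker}\,G$, Lemma \ref{lm:rough} gives $\|T^{1/2}\psi\|+\|u\psi\|\lesssim e\|\psi\|$. Together with \eqref{eq:pull}, it also gives $\|a(k)\psi\|\lesssim e|k|^{-3/2}(e+|k|)\chi(k)\|\psi\|$. Hence $\|N^{1/2}\psi\|\lesssim e\|\psi\|$, and the bounds on $\Phi$ follow. Finally, write $\Phi s=s\otimes\Omega+\bP\Phi s$. The left side of \eqref{eq:dual} is then at most $Ce(\|A^-(0)\psi\|+\|u\psi\|)|s|$.
\end{proof}

The response of the cloud to a small momentum is described by
\[
\Xi^l:=G^{-1}u^l\Phi,\qquad \Phi^*\Xi^l=0 .
\]
For $\kk=(k_1,\dots,k_n)$ we set $a(\kk):=a(k_1)\cdots a(k_n)$ and
\[
w(k):=e\,|k|^{-1}\,\one_{\sigma\le|k|\le\Lambda},\qquad w(\kk):=w(k_1)\cdots w(k_n).
\]

\begin{lemma}\label{lm:table}
The following upper bounds hold in the sense of $\la$, for almost all $k$ and $\kk$, and for $0\le n\le14$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
X&\ \|X\|\ &\|a(k)X\|&\|a(\kk)X\|\\ \hline
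\Phi&1&|k|^{1/2}w(k)&w(\kk)\\
u\Phi&e&|k|^{1/2}w(k)&w(\kk)\\
\Xi&e&|k|^{-1/2}w(k)&e^{-1}w(\kk)\\
u\Xi&e&w(k)&e^{-1}w(\kk)
\end{array}
\end{equation}
In addition, $\|\Pi_\Omega\Xi\|\la\alpha$.
\end{lemma}

\begin{proof}
Let $\kappa:=\max_i|k_i|$, with $\kappa:=\sigma$ if $n=0$, and let
\[
L(\kk):=H_j\Big(-\sum_i k_i\Big)-\Sigma_j+\sum_i|k_i|,\qquad \|X\|_\kappa:=\kappa^{-1/2}\|(T+\kappa)^{1/2}X\| .
\]
We denote by $\kk_i$ and $\kk_{il}$ the sequence $\kk$ with one or two entries omitted. If $GX=Y$, repeated use of \eqref{eq:pull} gives
\begin{equation}\label{eq:pulln}
L(\kk)a(\kk)X=a(\kk)Y-\sum_iJ\Big(k_i,-\sum_{l\ne i}k_l\Big)a(\kk_i)X-\frac\alpha m\sum_{i<l}h(k_i)\cdot h(k_l)\,a(\kk_{il})X .
\end{equation}
We apply this to $(X,Y)=(\Phi,0)$ and $(\Xi,u\Phi)$. By induction, all terms vanish if $\kappa>\Lambda$. Otherwise Lemma \ref{lm:rough} gives $L(\kk)\ge3\kappa/4$ and $T+\kappa\lesssim L(\kk)+\alpha$. Since $\kappa\ge\sigma$, we get
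\begin{equation}\label{eq:Lcoercive}
T+\kappa\la L(\kk),\qquad \|L(\kk)^{-1}Y\|_\kappa\la\kappa^{-1}\|Y\| .
\end{equation}
For $\sigma\le\kappa'\le\kappa$ and $|P|\lesssim\kappa$, we have $\|J(k_i,P)X\|\la e|k_i|^{-1/2}\kappa^{1/2}\|X\|_{\kappa'}\le\kappa\, w(k_i)\|X\|_{\kappa'}$. Hence, with $\kappa_i$ the value of $\kappa$ for $\kk_i$,
\begin{equation}\label{eq:rec1}
\|a(\kk)X\|_\kappa\la\kappa^{-1}\|a(\kk)Y\|+\sum_iw(k_i)\|a(\kk_i)X\|_{\kappa_i}+\sum_{i<l}w(k_i)w(k_l)\|a(\kk_{il})X\| .
\end{equation}
Moreover $a(k)u=(u-k/m)a(k)-(q/m)h(k)$, so that
\begin{equation}\label{eq:rec2}
\|a(\kk)uX\|\la\kappa^{1/2}\|a(\kk)X\|_\kappa+\sum_i|k_i|^{1/2}w(k_i)\|a(\kk_i)X\| .
\end{equation}

Since $\|\Phi\|_\sigma\la1$, these inequalities give $\|a(\kk)\Phi\|_\kappa\la w(\kk)$ and $\|a(\kk)u\Phi\|\la\kappa^{1/2}w(\kk)$. For $n=1$, \eqref{eq:dual} and \eqref{eq:Lcoercive} give $\|(T+\kappa)^{1/2}L(k)^{-1}u\Phi\|\la e$, and so $\|L(k)^{-1}u\Phi\|_\kappa\la1$. Inserting this into $a(k)\Phi=-L(k)^{-1}J(k,0)\Phi$, we find $\|a(k)\Phi\|\la e|k|^{-1/2}$. This proves the first two rows.

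On $(\mathrm{Ker}\,G)^\perp$ we have $T+\alpha\la G$. By \eqref{eq:dual} it follows that $\|(T+\alpha)^{1/2}\Xi\|\la e$, whence $\|\Xi\|_\sigma\la1$ and $\|u\Xi\|\la e$. Now \eqref{eq:rec1} gives $\|a(k)\Xi\|_\kappa\la|k|^{-1/2}w(k)$, and by induction $\|a(\kk)\Xi\|_\kappa\la\sigma^{-1/2}w(\kk)$. In particular $\|N^{1/2}\Xi\|\la e$. As $\Phi^*\Xi=0$, the vacuum component of $\Xi$ equals $-\Phi^*\bP\Xi=\tO(\alpha)$, and so $\|\Xi\|\la e$. The last row follows from \eqref{eq:rec2}.
\end{proof}

We also need the following $2\times2$ matrices.

\begin{lemma}\label{lm:form}
We have $\Phi^*S\Phi=S+O(\alpha)$, $\Phi^*S\Xi=\tO(\alpha)$ and $\Phi^*u\Xi=\tO(\alpha)$. There is a number $0\le\gamma\la\alpha$ such that $\Phi^*(u^i\Xi^l+u^l\Xi^i)=2\gamma Z\delta^{il}$. For $\sigma\le|k|\le\Lambda$,
\begin{align}
\Phi^*a(k)\Phi&=\frac{q\nu\,S\cdot b(k)}{|k|}+\tO\big(e|k|^{-1/2}(e+|k|)\big),\label{eq:D}\\
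\Phi^*a(k)\Xi^l&=-\frac{q\,h^l(k)}{m|k|}+\tO\big(e|k|^{-3/2}(e+|k|)\big).\label{eq:Dl}
\end{align}
\end{lemma}

\begin{proof}
The first three bounds follow from Lemmas \ref{lm:doublet} and \ref{lm:table}, because $S$ commutes with $\Pi_\Omega$. Under rotations, symmetric tensors carry the spins $0$ and $2$, while $2\times2$ matrices carry the spins $0$ and $1$. The covariant tensor $\Phi^*(u^i\Xi^l+u^l\Xi^i)$ is therefore a scalar multiple of $\delta^{il}$. Its diagonal entries are non-negative because $G\ge0$.

Next we apply $\Phi^*$ to \eqref{eq:pulln} with $n=1$, and use $L(k)\Phi=(|k|+k^2/2m-k\cdot u)\Phi$. This gives
\begin{align*}
(|k|+k^2/2m)\,\Phi^*a(k)\Phi&=(k\cdot u\Phi)^*a(k)\Phi+q\nu\,\Phi^*S\Phi\cdot b(k),\\
(|k|+k^2/2m)\,\Phi^*a(k)\Xi^l&=(k\cdot u\Phi)^*a(k)\Xi^l+\big((u^l-k^l/m)\Phi\big)^*a(k)\Phi\\
&\quad-(q/m)Zh^l(k)-\Phi^*J(k,0)\Xi^l .
\end{align*}
Now \eqref{eq:D} and \eqref{eq:Dl} follow from \eqref{eq:table} and from the first three bounds.
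\end{proof}

\subsection{The product of two clouds}

Let $\mathfrak F:=(\mathbb C^2\otimes\cF_\sigma)\otimes(\mathbb C^2\otimes\cF_\sigma)$. An index $j$ on $a$, $A^\pm$, $B^\pm$, $u$ or $G$ indicates the factor on which the operator acts, and $P_j$ is the photon momentum in that factor. On $\mathfrak F$, the symbols $N$, $H_\ph$ and $\Pi_\Omega$ refer to all photons. From now on
\[
\Phi:=\Phi_1\otimes\Phi_2,\qquad \Xi:=\Xi_1\otimes\Phi_2-\Phi_1\otimes\Xi_2,\qquad u:=u_1-u_2,\qquad G:=G_1+G_2,
\]
and, with $\gamma:=\gamma_1+\gamma_2$,
\[
\Upsilon^{il}:=\tfrac12(u^i\Xi^l+u^l\Xi^i)-\gamma\delta^{il}\Phi .
\]
Here $\Phi$, $\Xi^l$ and $\Upsilon^{il}$ are maps from $\mathbb C^4$ to $\mathfrak F$. By Lemmas \ref{lm:doublet} and \ref{lm:form},
\begin{equation}\label{eq:orth}
G\Phi=0,\qquad G\Xi=u\Phi,\qquad \Phi^*u\Phi=\Phi^*\Xi=\Phi^*\Upsilon=0 .
\end{equation}
The bounds \eqref{eq:table} hold for $\Phi$, $u_j\Phi$, $\Xi$ and $u_j\Xi$, each $a$ being $a_1$ or $a_2$. The map $\Upsilon$ obeys the last row.

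Identify $\cF_\sigma\otimes\cF_\sigma$ with the Fock space over the direct sum of two one-photon spaces. Let $I(r)$ be the second quantization of the map $(f_1,f_2)\mapsto\ex^{-\i k\cdot x_1}f_1+\ex^{-\i k\cdot x_2}f_2$, acting trivially on the spins. We set
\[
\cI(r):=I(r)\one_{N\le12}.
\]
This defines a bounded operator $\cI$ from $\mathrm L^2(\mathbb R^3;\mathfrak F)$ to the Hilbert space of $K$. It intertwines $N$ and $H_\ph$, and it is the identity on the vacuum sector.

\begin{lemma}\label{lm:inter}
Let $f\in\mathrm H^1(\mathbb R^3;\mathbb C^4)$ and $X\in\{\Phi,\Xi^l\}$. In the sense of forms,
\[
(K-\Sigma_1-\Sigma_2)\,\cI Xf=\cI\,(H_r+G+p\cdot u+\cC)Xf+\tO(\alpha^5\|f\|_{\mathrm H^1}),
\]
where the error is measured in norm. Here $\cC=\cC_1+\cC_2$, with
\[
\cC_1:=-q_1A_2^-(r)\cdot\Big(\frac p{m_1}+u_1\Big)-q_1\nu_1S_1\cdot B_2^-(r)+\frac\alpha{2m_1}A_2^-(r)^2 ,
\]
and $\cC_2$ is obtained by exchanging the indices $1,2$ and replacing $(r,p)$ by $(-r,-p)$.
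\end{lemma}

\begin{proof}
On vectors with finitely many photons, we have
\[
a(k)I=I\sum_j\ex^{-\i k\cdot x_j}a_j(k),\qquad a^*(\ex^{-\i k\cdot x_j}f)I=Ia_j^*(f),
\]
and
\begin{equation}\label{eq:pI}
p_1I=I(p-P_1),\qquad p_2I=I(-p-P_2).
\end{equation}
Hence $\pi_1I=I(p+m_1u_1-q_1A_2^-(r))$ and $B(x_1)I=I(B_1(0)+B_2^-(r))$, and similarly for $j=2$. Expanding the squares and using $k\cdot h(k)=0$, we get the stated identity with $I$ in place of $\cI$ and no error term. The error is $I$ times the commutator of $G+p\cdot u+\cC$ with $\one_{N\le12}$. This commutator is of first order in $p$, and involves only the sectors $11\le N\le14$. There its coefficients are bounded, since all photons have $|k|\le\Lambda$. Finally, $\|\one_{N\ge11}X\|\la e^{10}$ by \eqref{eq:table}.
\end{proof}

The operator $\cI$ is not isometric, because the clouds overlap. The operator $I(r)^*I(r)$ is the second quantization of the matrix with diagonal entries $1$ and off-diagonal entries $\ex^{\pm\i k\cdot r}$. Expanding in the latter, we obtain
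\begin{align}
(\cI X)^*\cI Y&=X^*\one_{N\le12}Y+O[X,Y](r),\label{eq:overlap}\\
O[X,Y](r)&:=\sum_{n=1}^{12}\frac1{n!}\sum_{\mathbf j\in\{1,2\}^n}\int\ex^{\i(\pm k_1\pm\dots\pm k_n)\cdot r}\big(a_{\mathbf j}(\kk)X\big)^*\one_{N\le12-n}\,a_{\bar{\mathbf j}}(\kk)Y\,\d\kk .\notag
\end{align}
Here $a_{\mathbf j}(\kk):=\prod_ia_{j_i}(k_i)$, $\bar j_i:=3-j_i$, and the signs depend on $\mathbf j$. If $X$ is $\Phi$ or $\Xi$, the first term in \eqref{eq:overlap} is $X^*Y+\tO(\alpha^5\|Y\|)$. These errors, and the one in Lemma \ref{lm:inter}, are smaller than all the bounds claimed below, and we shall not mention them again.

\begin{lemma}\label{lm:overlap}
With norms in $\mathrm L^q(\d r)$, we have
\begin{gather*}
\|\nabla O[\Phi,\Phi]\|_4+\|O[\Phi,u\Phi]\|_4+\|O[\Phi,\Xi]\|_4\la\alpha,\\
\|O[\Phi,\Upsilon]\|_2\la\alpha,\qquad\|O[\Xi,\Upsilon]\|_2\la1 .
\end{gather*}
\end{lemma}

\begin{proof}
We estimate the Fourier transforms, which are supported in a fixed ball, in $\mathrm L^{4/3}$ or in $\mathrm L^2$. By \eqref{eq:table}, the terms with $n=1$ are bounded respectively by $\alpha|k|^{-t}$ with $t=1,1,2,\frac32,\frac52$, and we use \eqref{eq:shell}. A term with $n\ge2$ is bounded by the $n$-fold convolution of $w^2$, times $e^{-1}$ for each entry $\Xi$ or $\Upsilon$. Since $\|w^2\|_1+\|w^2\|_{4/3}\lesssim\alpha$ and $\|w^2\|_2\la e$, Young's inequality concludes the proof.
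\end{proof}

For $X\in\{\Phi,\Xi^l\}$, we write
\begin{equation}\label{eq:xyz}
\cC Xf=\big(x_X(r)+z_X(r)\big)f+y_X(r)\cdot pf ,
\end{equation}
where $y_X$ comes from the terms of $\cC$ containing $p$, $z_X$ from the terms quadratic in $A^-$, and $x_X$ from the remaining terms.

\begin{lemma}\label{lm:xyz}
With norms in $\mathrm L^q(\d r)$, we have
\begin{gather*}
\|x_\Phi\|_2+\||p|^{-1}x_\Phi\|_2+\|y_\Phi\|_2+\|y_\Phi\|_4\la\alpha,\qquad \|\bP x_\Phi\|_2\la\alpha^{3/2},\qquad\|z_\Phi\|_2\la\alpha^2,\\
\|x_\Xi\|_2+\|z_\Xi\|_2\la\alpha,\qquad\|y_\Xi\|_2\la\alpha^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
It suffices to consider $\cC_1$. Its contribution to $x_X$ is
\[
-q_1\int\ex^{\i k\cdot r}\big(h(k)\cdot u_1+\nu_1S_1\cdot\bar b(k)\big)a_2(k)X\,\d k .
\]
Let $X=\Phi$. We have $\|a_2(k)u_1\Phi\|\la\|u_1\Phi_1\|\,\|a(k)\Phi_2\|\la\alpha|k|^{-1/2}$, and $\|\bP a_2(k)\Phi\|\le\|N^{1/2}a_2(k)\Phi\|\la e\,w(k)$. Hence the Fourier transforms of $x_\Phi$ and $\bP x_\Phi$ are $\tO(\alpha+\alpha^{3/2}|k|^{-1})$ and $\tO(\alpha^{3/2}|k|^{-1})$. By \eqref{eq:table}, those of $y_\Phi$, $x_\Xi$ and $y_\Xi$ are $\tO(\alpha|k|^{-t})$ with $t=1,\frac32,2$. Those of $z_\Phi$ and $z_\Xi$ are $\tO(\omega*\omega)$ and $\tO(e^{-1}\omega*\omega)$, where
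\begin{equation}\label{eq:omega}
\omega(k):=e|k|^{-1/2}w(k),\qquad\|\omega\|_1+\|\omega\|_2\la\alpha .
\end{equation}
The lemma follows from \eqref{eq:shell} and Plancherel's theorem, with $\|y_\Phi\|_\infty\la\alpha$ for the $\mathrm L^4$ bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cutoff}}

Define the renormalized reduced mass by $1/2\mu_*:=1/2\mu-\gamma$, and let $H_*:=H_r-\gamma p^2$. The ground state of $H_*$ is
\[
\phi(r)=(\beta^3/\pi)^{1/2}\ex^{-\beta|r|},\qquad\beta=\alpha\mu_*=\alpha\mu\,(1+\tO(\alpha)),
\]
and $\|\phi-\phi_\alpha\|\la\alpha$. Let $\lambda_*$ be its energy, and set $E_*:=\Sigma_1+\Sigma_2+\lambda_*$. We denote by $\pi_\phi$ the projection onto $\phi$, and $\bar\pi_\phi:=1-\pi_\phi$. With $\theta(r):=|r|^{-1}+\alpha$ and $f^l:=(H_r-\lambda_*)p^l\phi$, direct differentiation gives
\begin{equation}\label{eq:phi}
|p^l\phi|\lesssim\alpha\phi,\qquad|p^ip^l\phi|\lesssim\alpha\theta\phi,\qquad|f^l|\lesssim\alpha\theta^2\phi,\qquad\|\phi\|_\infty\lesssim\alpha^{3/2},\qquad\|\theta\phi\|\lesssim\alpha .
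\end{equation}

Let $\psi$ be in the form domain of $K$, and let $\psi_0\in\mathrm H^1(\mathbb R^3;\mathbb C^4)$ be its vacuum component. We write
\[
\psi=\cI\Phi\psi_0+\psi_\perp,\qquad\tn\psi:=\|(p^2+\alpha^2)^{1/2}\psi_0\|+\|T^{1/2}\psi_\perp\| .
\]
Note that $\Pi_\Omega\psi_\perp=0$, so that $\|\psi_\perp\|\le\sigma^{-1/2}\tn\psi$. The operator $p_1$ is conjugate to $p$ by a unitary acting pointwise in $r$. The inequalities of Hardy and Sobolev therefore apply to $\psi_\perp$, and we obtain
\begin{equation}\label{eq:norms}
\|\theta\psi\|\lesssim\tn\psi,\qquad\|\psi\|_{\mathrm L^4(\d r)}\lesssim\alpha^{-1/4}\tn\psi,\qquad\|\bP\psi\|\la\alpha^{-1/2}\tn\psi .
\end{equation}
Finally, let $\mathcal N$ be the set of those $\psi$ for which $\pi_\phi\psi_0=0$. It has codimension $4$.

\medskip
\noindent\textbf{Step 1}\quad We prove that $|E_*-E_\sigma|\lesssim\alpha^{9/4}$ and that
\begin{equation}\label{eq:coercive}
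\langle\psi,(K-E_\sigma)\psi\rangle\ge c\alpha^\delta\tn\psi^2+c\alpha^2\|\psi\|^2\qquad\text{for }\psi\in\mathcal N .
\end{equation}
Let $d:=\Sigma_1+\Sigma_2-E_\sigma$, so that $|d|\lesssim\alpha$ by Lemma \ref{lm:rough}. For arbitrary $\psi$ in the form domain, Lemma \ref{lm:inter} gives
\[
(K-E_\sigma)\cI\Phi\psi_0=\cI\big(\Phi(H_r+d)\psi_0+u^l\Phi\,p^l\psi_0+\cC\Phi\psi_0\big).
\]
We pair each term with $\cI\Phi\psi_0$ and with $\psi_\perp$.

\emph{The term $\cC$.} By \eqref{eq:norms} and Lemma \ref{lm:xyz}, both pairings are bounded by
\[
C\alpha^{-1/4}\tn\psi\big(\|\psi_0\|_4\|x_\Phi+z_\Phi\|_2+\|p\psi_0\|\|y_\Phi\|_4\big)\la e\tn\psi^2 .
\]

\emph{The term $u$.} For any $Y\in\mathfrak F$ we have
\begin{equation}\label{eq:Hph}
\|H_\ph^{-1/2}\bP Y\|^2\le\sum_j\int|k|^{-1}\|a_j(k)Y\|^2\d k .
\end{equation}
For $Y=u\Phi$ and $Y=\Upsilon$, the right side is $\tO(\alpha)$. The pairing with $\psi_\perp$ is thus $\tO(e\tn\psi^2)$. Since $\Phi^*u\Phi=0$, the pairing with $\cI\Phi\psi_0$ is bounded by $\|\psi_0\|_4\|O[\Phi,u\Phi]\|_4\|p\psi_0\|\la\alpha^{3/4}\tn\psi^2$.

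\emph{The term $H_r+d$.} We have $(\cI\Phi)^*\cI\Phi=1+O(\alpha)$ uniformly in $r$, and its gradient is $\nabla O[\Phi,\Phi]$. After an integration by parts, the pairing with $\cI\Phi\psi_0$ is
\[
\langle\psi_0,(H_*+d)\psi_0\rangle+\tO\big(\alpha^{3/4}\tn\psi^2+\alpha|d|\|\psi_0\|^2\big).
\]
In the pairing with $\psi_\perp$, we may replace $\Phi$ by $\bP\Phi$, which has norm $O(e)$. In the kinetic term we move one derivative by means of $\cI p=p_1\cI+\cI P_1$, and use $\|H_\ph^{-1/2}P_1\Phi\|\le\|H_\ph^{1/2}\Phi\|\lesssim e$. In the Coulomb term we use Hardy's inequality. The result is $\tO(e\tn\psi^2+e|d|\|\psi_0\|^2)$.

Altogether, for $\delta$ small enough,
\begin{equation}\label{eq:step1}
\langle\psi,(K-E_\sigma)\psi\rangle=\langle\psi_0,(H_*+d)\psi_0\rangle+\langle\psi_\perp,(K-E_\sigma)\psi_\perp\rangle+O\big(\alpha^{1/4}(\tn\psi^2+|d|\|\psi_0\|^2)\big).
\end{equation}
By scaling, $H_*-\lambda_*\ge c\,\bar\pi_\phi(p^2+\alpha^2)\bar\pi_\phi$. Set $d':=d+\lambda_*=E_*-E_\sigma$. By Lemma \ref{lm:gap}, the right side of \eqref{eq:step1} is at least
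\[
\big(d'-C\alpha^{1/4}(\alpha^2+|d'|)\big)\|\psi_0\|^2+c\|(p^2+\alpha^2)^{1/2}\bar\pi_\phi\psi_0\|^2+c\alpha^\delta\|T^{1/2}\psi_\perp\|^2 .
\]
Since $\inf\mathrm{spec}(K-E_\sigma)=0$, this forces $d'\lesssim\alpha^{9/4}$. Taking $\psi=\cI\Phi\phi s$ in \eqref{eq:step1} gives $-d'\lesssim\alpha^{9/4}$. The last lower bound now implies \eqref{eq:coercive}.

\medskip
\noindent\textbf{Step 2}\quad We define trial vectors $\Psi s$, for $s\in\mathbb C^4$, by
\[
\Psi:=\cI\big(\phi\,\Phi-(p^l\phi)\,\Xi^l\big).
\]
The vacuum component $\psi_0$ of $\Psi s$ satisfies $\pi_\phi\psi_0=\phi s$, and $\|\Psi s-s\otimes\phi\otimes\Omega\|\lesssim e|s|$. Let us prove that $R:=(K-E_*)\Psi$ satisfies
\begin{equation}\label{eq:residual}
|\langle\psi,Rs\rangle|\la\alpha^{5/2}\tn\psi\,|s| .
\end{equation}
By Lemma \ref{lm:inter}, \eqref{eq:orth} and $(H_r-\lambda_*)\phi=\gamma p^2\phi$, we have $R=-R_1-R_2+R_3$, where
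\[
R_1:=\cI f^l\Xi^l,\qquad R_2:=\cI(p^ip^l\phi)\Upsilon^{il},\qquad R_3:=\cI\cC\big(\phi\Phi-(p^l\phi)\Xi^l\big).
\]
Let $|s|=1$. By \eqref{eq:phi},
\begin{equation}\label{eq:R1}
|\langle\psi,R_1s\rangle|\la e\alpha\|\theta\psi\|\|\theta\phi\|\lesssim\alpha^{5/2}\|\theta\psi\| .
\end{equation}
By \eqref{eq:Hph}, $|\langle\psi_\perp,R_2s\rangle|\la\alpha^{5/2}\tn\psi$. Since $\Phi^*\Upsilon=0$, we also have
\begin{equation}\label{eq:R2}
|\langle\cI\Phi\psi_0,R_2s\rangle|\la\alpha\|\theta\psi_0\|\|\phi\|_\infty\|O[\Phi,\Upsilon]\|_2\la\alpha^{7/2}\|\theta\psi_0\| .
\end{equation}
We decompose $R_3$ by \eqref{eq:xyz}. The functions $\theta^{-1}\phi$, $\theta^{-1}p^l\phi$ and $\theta^{-1}p^ip^l\phi$ are bounded by $C\alpha^{1/2}$, $C\alpha^{3/2}$ and $C\alpha^{5/2}$. By Lemma \ref{lm:xyz}, every term except $\phi x_\Phi$ therefore contributes $\tO(\alpha^{5/2}\|\theta\psi\|)$. For this last term we use $\|\phi\bP x_\Phi\|\la\alpha^3$ and
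\[
|\langle\psi_0,\phi\,\Pi_\Omega x_\Phi s\rangle|\le\|p(\phi\psi_0)\|\,\||p|^{-1}x_\Phi\|_2\la\alpha^{5/2}\big(\|p\psi_0\|+\alpha\|\psi_0\|\big).
\]
Thus
\begin{equation}\label{eq:R3}
|\langle\psi,R_3s\rangle|\la\alpha^{5/2}\big(\|\theta\psi\|+\|p\psi_0\|\big)+\alpha^3\|\bP\psi\| ,
\end{equation}
and \eqref{eq:residual} follows from \eqref{eq:norms}.

\medskip
\noindent\textbf{Step 3}\quad Let $\hat\rho(k):=\int\phi^2\ex^{\i k\cdot r}\d r=(1+k^2/4\beta^2)^{-2}$. We show that the hermitian $4\times4$ matrix $\mathcal M:=\Psi^*(K-E_*)\Psi$ satisfies
\begin{equation}\label{eq:M}
\mathcal M=\mathcal M_0+\frac{\alpha\nu_1\nu_2}{3\pi^2}\Big(\int_{|k|\ge\sigma}\chi^2\hat\rho\,\d^3k\Big)\,S_1\cdot S_2+\tO(\alpha^{9/2}),
\end{equation}
where $\mathcal M_0=\tO(\alpha^4)$ is a number. In this step, \emph{negligible} means $\tO(\alpha^{9/2})$.

\emph{(a) The part $\Xi$ of $\Psi^*$.} The vector $\psi=\cI(p^l\phi)\Xi^ls$ satisfies $\|\psi\|\la\alpha^{3/2}$ and $\|\theta\psi\|+\|p\psi_0\|\la\alpha^{5/2}$. By \eqref{eq:R1} and \eqref{eq:R3}, its pairings with $R_1$ and $R_3$ are negligible. We expand its pairing with $R_2$ by \eqref{eq:overlap}. The first term vanishes, because $(p^l\phi)(p^ip^n\phi)$ is odd in $r$. The second is bounded by $C\alpha^{5/2}\alpha^2\|O[\Xi,\Upsilon]\|_2$, and is negligible. It remains to pair $\cI\phi\Phi$ with $R$.

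\emph{(b) The terms $R_1$ and $R_2$.} The second is negligible by \eqref{eq:R2}. Since $\Phi^*\Xi=0$, the first is bounded by $C\alpha\|\theta^2\phi^2\|_{4/3}\|O[\Phi,\Xi]\|_4\la\alpha\cdot\alpha^{11/4}\cdot\alpha$.

\emph{(c) The terms of $R_3$ with at least two photon momenta.} We insert \eqref{eq:xyz} and \eqref{eq:overlap} into $(\cI\phi\Phi)^*R_3$, and consider first all the terms coming from $O[\cdot,\cdot]$ or from $z_X$. Each has the form $\int\hat F(q)\mathfrak m(q)\d^3q$, where $F$ is one of $\phi^2$, $\phi\,p^l\phi$, $\phi\,p^ip^l\phi$, and $\mathfrak m$ is supported in a fixed ball. By the last column of \eqref{eq:table}, $\mathfrak m$ is bounded by a convolution of at least two factors. There is a factor $\omega$, see \eqref{eq:omega}, for each photon absorbed by $\cC$, and a factor $w^2$ for each photon in $O[\cdot,\cdot]$. There is an extra constant $e^{-1}$ if $X=\Xi$. At least one factor is $\omega$, so that
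\[
\|\mathfrak m\|_\infty\la\alpha^{3/2}\quad\text{if }X=\Phi,\qquad\qquad\|\mathfrak m\|_\infty\la\alpha,\quad\|\mathfrak m\|_2\la\alpha^{3/2}\quad\text{in both cases}.
\]
The function $F=\phi^2$ occurs only with $X=\Phi$, and $\|\hat\rho\|_1\lesssim\alpha^3$. For $F=\phi\,p^l\phi$, we have
\begin{equation}\label{eq:pphi}
\int\phi\,(p^l\phi)\,\ex^{\i k\cdot r}\d r=-\tfrac12k^l\hat\rho(k),
\end{equation}
whose $\mathrm L^1$ norm on a fixed ball is $\tO(\alpha^4)$. For $F=\phi\,p^ip^l\phi$, we have $\|F\|_2\lesssim\alpha^{7/2}$. In all three cases the term is negligible.

\emph{(d) The exchange of one photon.} The remaining contribution of $\cC_1$ is
\[
-q_1\int\!\d k\!\int\!\d r\;\phi\,\ex^{\i k\cdot r}\,\Phi^*\Big(h(k)\cdot\frac p{m_1}+h(k)\cdot u_1+\nu_1S_1\cdot\bar b(k)\Big)a_2(k)\big(\phi\Phi-(p^l\phi)\Xi^l\big),
\]
with $\sigma\le|k|\le\Lambda$. The integrand factorizes into the one-particle matrices of Lemma \ref{lm:form}. We take the three summands of $\phi\Phi-(p^l\phi)\Xi^l$ in turn.

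For $\phi\Phi$, the term with $p$ vanishes by \eqref{eq:pphi} and $k\cdot h(k)=0$. The term with $u_1$ vanishes because $\Phi_1^*u_1\Phi_1=0$. By \eqref{eq:D}, the spin term is
\[
-q_1q_2\nu_1\nu_2\int\hat\rho(k)\,\frac{(S_1\cdot\bar b(k))(S_2\cdot b(k))}{|k|}\,\d k+\tO\Big(\alpha\int_{|k|\le\Lambda}\hat\rho(k)(e+|k|)\,\d^3k\Big),
\]
and the error is negligible. We have $-q_1q_2=\alpha$ and
\[
\sum_\lambda\frac{\bar b^i(k)b^l(k)}{|k|}=\frac{\chi(k)^2}{4\pi^2}\Big(\delta^{il}-\frac{k^ik^l}{k^2}\Big).
\]
The angular average of the bracket is $\frac23\delta^{il}$. We thus obtain one half of the spin term in \eqref{eq:M}.

For $-(p^l\phi)\,\Xi_1^l\otimes\Phi_2$, the term with $p$ vanishes because $\Phi_1^*\Xi_1=0$. In the other two terms, the matrix of particle $1$ is $\tO(\alpha)$. By \eqref{eq:pphi}, they are $\tO(\alpha^2\|\hat\rho\|_1)$, which is negligible.

For $(p^l\phi)\,\Phi_1\otimes\Xi_2^l$, the term with $u_1$ vanishes. In the spin term, the main part of \eqref{eq:Dl} is contracted with $k^l$ and gives zero. The error in \eqref{eq:Dl} gives the same negligible integral as above. In the term with $p$, the main part of \eqref{eq:Dl} gives a multiple of the identity, of size $\tO(\alpha\cdot\alpha^{7/2}\||k|^{-2}\|_2)=\tO(\alpha^4)$. The error gives $\tO(\alpha\cdot\alpha^{7/2}\||k|^{-2}(e+|k|)\|_2)$, which is negligible.

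The contribution of $\cC_2$ is obtained by exchanging the two particles. This proves \eqref{eq:M}.

\medskip
\noindent\textbf{Step 4}\quad Every $\psi$ in the form domain can be written uniquely as $\psi=\Psi s+\psi'$ with $\psi'\in\mathcal N$, and $|s|\le\|\psi\|$. By Step 1, for $\zeta=\tO(\alpha^4)$ we have $K-E_*-\zeta\ge\frac12(K-E_\sigma)$ as forms on $\mathcal N$. Together with \eqref{eq:coercive}, \eqref{eq:residual} and \eqref{eq:M}, this gives $K-E_*\ge-\tO(\alpha^4)$.

The min-max principle, applied with $\mathcal N$ and with the range of $\Psi$, now shows that the spectral subspace of $K$ below $E_\sigma+c\alpha^2$ has dimension exactly $4$. The corresponding eigenvalues are $E_*+\zeta$ with $\zeta=\tO(\alpha^4)$. On this subspace the map $\psi\mapsto s$ is injective, by \eqref{eq:coercive}, and it commutes with rotations. Let $\Theta$ be its inverse. By Schur's lemma, $\Theta$ sends the singlet and the triplet into eigenspaces of $K$.

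Let $s$ be a normalized singlet or triplet vector, and let $\Theta s=\Psi s+\psi'$ have the eigenvalue $E_*+\zeta$. Pairing the eigenvalue equation with $\psi'$, we get
\[
\langle\psi',(K-E_*-\zeta)\psi'\rangle=-\langle\psi',Rs\rangle+\zeta\langle\psi',\Psi s\rangle .
\]
Hence $\tn{\psi'}\la\alpha^{5/2}$ and $\|\psi'\|\la\alpha^{3/2}$, which proves the bound on $\Theta$. Pairing it with $\Psi s$, we get
\[
\zeta\,(1+O(e))=\langle s,\mathcal Ms\rangle+\langle Rs,\psi'\rangle=\langle s,\mathcal Ms\rangle+\tO(\alpha^5).
\]
By \eqref{eq:M}, the triplet eigenvalue exceeds the singlet eigenvalue by
\[
\Delta_\sigma=\frac{4\alpha\nu_1\nu_2}{3\pi^2}\int_{|k|\ge\sigma}\chi^2\hat\rho\,\d^3k+\tO(\alpha^{9/2}).
\]
Now $\int\hat\rho\,\d^3k=8\pi^2\beta^3$. The regions $|k|<\sigma$ and $|k|>\Lambda_0$ contribute $O(\sigma^3)$ and $O(\alpha^4)$ to this integral. For $\delta$ small enough, we conclude that
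\[
\Delta_\sigma=\tfrac{32}3\,\nu_1\nu_2\mu^3\alpha^4+O(\alpha^{4+3\delta})=\Delta_F+O(\alpha^{4+3\delta}).
\]
The theorem is proven. \qed

\section{Proof of Theorem \ref{thm:main}}\label{section:3}

We fix $\delta$ as in Theorem \ref{thm:cutoff}, and let $0\le\tau\le\alpha^5$. All estimates are uniform in $\tau$. The photons with $\tau\le|k|<\sigma$ are called soft, and the subscript $\s$ refers to them. As in \eqref{eq:split}, we write
\[
K_\tau=K^\sigma+W,\qquad K^\sigma:=K_\sigma(-P_\s)+H_\s .
\]
Let $\Pi$ be the projection onto the range of $\Theta$, and $\Pi_0\le\Pi$ the projection onto the ground state of $K$. We let $K$, $\Pi$ and $\Pi_0$ act trivially on the soft photons. By Theorem \ref{thm:cutoff} and Lemma \ref{lm:rough}(b), considering separately $H_\s\le c_0$ and $H_\s>c_0$, we have
\begin{equation}\label{eq:Dbound}
K^\sigma-E_\sigma\ge cD,\qquad D:=(K-E_\sigma)\Pi+\alpha^2(1-\Pi)+H_\s .
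\end{equation}
The main estimate of this section is the following.

\begin{theorem}\label{thm:soft}
For small $\alpha$, we have $\pm W\lesssim\alpha^{\delta/2}\,(K^\sigma-E_\sigma+\alpha^4)$.
\end{theorem}

\begin{proof}
Let $\cQ(\psi)^2:=\langle\psi,(K^\sigma-E_\sigma+\alpha^4)\psi\rangle$. Then $\|H_\s^{1/2}\psi\|\lesssim\cQ(\psi)$ and $\|\psi\|\le\alpha^{-2}\cQ(\psi)$. The error term in \eqref{eq:W} is therefore $O(\alpha^{3\delta/2}\cQ(\psi)^2)$. It remains to estimate $e\langle\pi_j\psi,A_\s^-(x_j)\psi\rangle$, where $\pi_j$ contains only the field with $|k|\ge\sigma$.

In the left argument, write $\psi=\psi_a+\psi_b$ with $\psi_a:=\Pi\one_{H_\s\le\sigma}\psi$. By Lemma \ref{lm:rough}(b) and \eqref{eq:Dbound}, we have $\cQ(\psi_a)\lesssim\cQ(\psi)$, and hence $\cQ(\psi_b)\lesssim\cQ(\psi)$. Moreover $\|\psi_b\|\lesssim\alpha^{-1}\cQ(\psi)$. Lemma \ref{lm:rough}(a) then gives $\|\pi_j\psi_b\|\lesssim e^{-1}\cQ(\psi)$. Thus $\psi_b$ contributes $O(\sigma^{1/2}\cQ(\psi)^2)$.

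The contribution of $\psi_a$ is
\begin{equation}\label{eq:psia}
e\int_{\tau\le|k|<\sigma}\big\langle h(k)\cdot\pi_j\,\ex^{-\i k\cdot x_j}\psi_a,\ \xi(k)\big\rangle\,\d k,\qquad\xi(k):=\one_{H_\s\le\sigma}\,a(k)\psi^\flat,
\end{equation}
where $\psi^\flat:=\one_{H_\s\le2\sigma}\psi$. We claim that, for $\xi=\one_{H_\s\le\sigma}\xi$,
\begin{equation}\label{eq:claim}
|\langle\varepsilon(k)\cdot\pi_j\,\ex^{-\i k\cdot x_j}\psi_a,\xi\rangle|\lesssim e\,\|\psi_a\|\,\|(K-E_\sigma+\alpha)^{1/2}\xi\| .
\end{equation}
By Theorem \ref{thm:cutoff}, $\psi_a=\psi'+\psi''$, where $\|\psi''\|\lesssim e\|\psi_a\|$, and where $\psi'$ is a sum of vectors $s\otimes\phi_\alpha\otimes\Omega\otimes\varphi$ with $\varphi=\one_{H_\s\le\sigma}\varphi$ in the soft Fock space. For $\psi''$, we move $\pi_j$ onto $\xi$ and use Lemma \ref{lm:rough}(a). For $\psi'$, we note that $\|p_j\psi'\|\lesssim\alpha\|\psi'\|$, and that the field in $\pi_j$ contributes at most $e\|\psi'\|\|A^-(x_j)\xi\|$. This proves \eqref{eq:claim}.

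Since $K$ commutes with $H_\s$ and with the soft annihilation operators,
\[
\int|k|\,\|(K-E_\sigma+\alpha)^{1/2}\xi(k)\|^2\d k\le\langle\psi^\flat,H_\s(K-E_\sigma+\alpha)\psi^\flat\rangle\lesssim(\sigma+\alpha)\,\cQ(\psi)^2 .
\]
We also have $\int_{|k|<\sigma}|h|^2|k|^{-1}\d k\lesssim\sigma$. By the Cauchy--Schwarz inequality, \eqref{eq:psia} is bounded by $Ce^3\sigma^{1/2}\alpha^{-2}\cQ(\psi)^2=C\alpha^{\delta/2}\cQ(\psi)^2$.
\end{proof}

Since $\inf\mathrm{spec}(K^\sigma)=E_\sigma$, Theorem \ref{thm:soft} implies that
\begin{gather}
|E_\tau-E_\sigma|\lesssim\alpha^{4+\delta/2},\qquad K_\tau-E_\tau\ge cD-C\alpha^{4+\delta/2},\label{eq:cons1}\\
\big\|(K_\tau-E_\sigma+\alpha^4)^{-1}-(K^\sigma-E_\sigma+\alpha^4)^{-1}\big\|\lesssim\alpha^{-4+\delta/2}.\label{eq:cons2}
\end{gather}
We need one more lemma, which uses the commutator argument of \cite{BFS}. Let $\mathcal X_\tau$ be the spectral subspace of $K_\tau$ for $[E_\tau,E_\tau+\tau/4]$. Thus $\mathcal X_0=\mathrm{Ker}(H-E)$.

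\begin{lemma}\label{lm:number}
Every normalized $\psi\in\mathcal X_\tau$ satisfies $\langle\psi,N_\s\psi\rangle\lesssim\alpha|\log\alpha|$.
\end{lemma}

\begin{proof}
Let $\hat K:=K_\tau-E_\tau$ and $\psi_t:=\ex^{t\hat K}\psi\in\mathcal X_\tau$, so that $\|\psi_t\|\le\ex^{t\tau/4}$ for $t\ge0$.

We first localize $\psi$. By Theorem \ref{thm:cutoff}, $\|\one_{|r|>\ell/\alpha}\Pi\|\le1/4$ for a large constant $\ell$. By \eqref{eq:cons1}, we then have $\hat K+U\ge c\alpha^2$ with $U:=C\alpha^2\one_{|r|\le\ell/\alpha}$. Duhamel's formula gives
\[
\psi=\int_0^\infty\ex^{-t(\hat K+U)}U\psi_t\,\d t .
\]
Let $F:=\min(c_1\alpha|r|,n)$. Conjugation by $\ex^F$ lowers the real part of $\hat K+U$ by $|\nabla F|^2/2\mu$. For $c_1$ small we deduce that $\|\ex^F\psi\|\lesssim1$, uniformly in $n$. Letting $n\to\infty$ and using the identity $\langle f\psi,\hat Kf\psi\rangle=\mathrm{Re}\langle f^2\psi,\hat K\psi\rangle+\|(\nabla f)\psi\|^2/2\mu$ with $f=\langle r\rangle$, we obtain
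\begin{equation}\label{eq:loc}
\|(T+1)^{1/2}\langle r\rangle\psi\|\lesssim\alpha^{-1}\|\psi\|\qquad\text{for all }\psi\in\mathcal X_\tau .
\end{equation}

Next, let $\tau\le|k|<\sigma$ and $L:=K_\tau(-k)-E_\tau+|k|$. Then $L\ge3|k|/4$, and \eqref{eq:pull} gives
\begin{equation}\label{eq:Duhamel}
a(k)\psi=-\int_0^\infty\ex^{-tL}J(k,0)\psi_t\,\d t .
\end{equation}
Hence $\|a(k)\psi\|\lesssim e|k|^{-3/2}$. To improve this for small $k$, let $X:=\i e\,h(k)\cdot r$. Then $[\hat K,X]=e\,h(k)\cdot(\pi_1/m_1-\pi_2/m_2)$. Since $L=\hat K-k\cdot v+k^2/2M+|k|$ and $|\ex^{-\i k\cdot x_j}-1|\le|k||r|$, we get
\[
J(k,0)=LX-X\hat K+J',\qquad\|J'\psi\|\lesssim e|k|^{1/2}\|(T+1)^{1/2}\langle r\rangle\psi\| .
\]
The term $LX-X\hat K$ contributes $-X\psi$ to \eqref{eq:Duhamel}. By \eqref{eq:loc}, it follows that $\|a(k)\psi\|\lesssim\alpha^{-1}|k|^{-1/2}$. We use this bound for $|k|\le\alpha^2$, and the previous one for $|k|>\alpha^2$.
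\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main}}.\quad
We take $\eta:=\delta/4$. Let $\Omega_\s$ be the soft vacuum, and let $\psi\in\mathcal X_\tau$ be normalized. By \eqref{eq:cons1}, $\langle\psi,D\psi\rangle\lesssim\alpha^{4+2\eta}$. By Theorem \ref{thm:cutoff}, $D\ge c\alpha^4(1-\Pi_0)$. Hence $\|(1-\Pi_0)\psi\|\lesssim\alpha^\eta$. With Lemma \ref{lm:number}, this shows that, after multiplication by a phase,
\begin{equation}\label{eq:close}
\|\psi-s_0\otimes\phi_\alpha\otimes\Omega\|\lesssim\alpha^\eta .
\end{equation}
For $\tau=0$, we conclude that $\mathrm{Ker}(H-E)$ has dimension at most $1$.

For $\tau>0$, the space $\mathcal X_\tau$ is not trivial. Choose a normalized $\psi^\tau\in\mathcal X_\tau$ satisfying \eqref{eq:close}, and embed it into $\mathcal H$ by placing the modes $|k|<\tau$ in their vacuum. By Wick ordering and Lemma \ref{lm:split},
\[
\langle\psi^\tau,(H-E)\psi^\tau\rangle\le E_\tau-E+\tau/4\longrightarrow0\qquad\text{as }\tau\to0 .
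\]
A weak limit point of $\psi^\tau$ is therefore annihilated by $(H-E)^{1/2}$. It is not zero, by \eqref{eq:close}. Thus $E$ is a simple eigenvalue, and \eqref{eq:close} with $\tau=0$ completes the proof of (i).

To prove (ii), take $\tau=0$, and let $s$ be a normalized triplet vector. Then $\Theta s\otimes\Omega_\s$ is an eigenvector of $K^\sigma$ with eigenvalue $E_\sigma+\Delta_\sigma$. Set
\[
\Psi_s:=(\Delta_\sigma+\alpha^4)(H-E_\sigma+\alpha^4)^{-1}\,(\Theta s\otimes\Omega_\s).
\]
By \eqref{eq:cons2}, $\|\Psi_s-\Theta s\otimes\Omega_\s\|\lesssim\alpha^{2\eta}$. Moreover,
\[
(H-E_\sigma-\Delta_\sigma)\Psi_s=(\Delta_\sigma+\alpha^4)(\Theta s\otimes\Omega_\s-\Psi_s)=O(\alpha^{4+2\eta}).
\]
Statement (ii) now follows from \eqref{eq:cons1} and Theorem \ref{thm:cutoff}. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{cor}}.\quad
By Theorem \ref{thm:main}(ii), $\|(\ex^{-\i t(H-E)}-\ex^{-\i t\Delta_F})\Psi_s\|\lesssim\alpha^{4+\eta}|t|$. Together with (i) and linearity, this gives the first statement. For the second, observe that $s:=S_1^ls_0$ is a normalized triplet vector, so that $\|S_1^l\Psi_{\mathrm{gs}}-\Psi_s\|\lesssim\alpha^\eta$. It then suffices to apply Chebyshev's inequality to the spectral measure of $\Psi_s$. \qed

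\appendix

\section{Standard estimates}

In this appendix $\bK(P)$ stands for $K_{\tau_0}(P)$ with any $\tau_0\ge0$, or for $H_j(P)$. In the second case, $M=m_j$, $x_j=0$, $p_j=P-P_\ph$, and all sums over $j$ have a single term. We set $\bK:=\bK(0)$ and $\mathbf E:=\inf\mathrm{spec}(\bK)$. The only properties of $\chi$ used in Lemma \ref{lm:rough} are $0\le\chi\le\one_{|k|\le\Lambda}$. We assume that $\alpha$ is small.

With $\pi_j$ taken at $P=0$ and $v:=M^{-1}\sum_j\pi_j$, we have $\bK(P)=\bK+P\cdot v+P^2/2M$. The canonical commutation relations give the pull-through formula
\begin{gather}
a(k)\bK(P)=\big(\bK(P-k)+|k|\big)a(k)+J(k,P),\label{eq:pull}\\
J(k,P):=-\sum_jq_j\ex^{-\i k\cdot x_j}\Big(h(k)\cdot\Big(\frac{\pi_j}{m_j}+\frac PM\Big)+\nu_jS_j\cdot b(k)\Big).\notag
\end{gather}
As usual, it is understood in the weak sense, for almost every $k$ (see \cite{Fr,BFS}).

\begin{lemma}\label{lm:rough}
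\emph{(a)} We have $-C\alpha\le\mathbf E\le0$ and, uniformly in $P$,
\[
cT(P)-C\alpha\le\bK(P)\le CT(P)+C\alpha,\qquad\|\pi_j\psi\|\lesssim\|(T+\alpha)^{1/2}\psi\| .
\]
In particular, $T(P)\lesssim\bK(P)-\mathbf E+C\alpha$.

\emph{(b)} For all $P$, we have $\bK(P)\ge\mathbf E-|P|/4$. There is $c_0>0$ such that, for $|P|\le c_0$,
\[
\tfrac12(\bK-\mathbf E)-\tfrac14|P|\le\bK(P)-\mathbf E\le\tfrac32(\bK-\mathbf E)+\tfrac14|P| .
\]
\end{lemma}

\begin{proof}
We have $\|A^-\psi\|+\|B^-\psi\|\lesssim\|H_\ph^{1/2}\psi\|$ and $\|A^+\psi\|\lesssim\|(H_\ph+1)^{1/2}\psi\|$. With Hardy's inequality, the expectation of all the terms of $\bK(P)$ containing $e$ is bounded by $Ce(\|T(P)^{1/2}\psi\|^2+\|T(P)^{1/2}\psi\|\|\psi\|)$. This gives the inequalities in (a). The bound $\mathbf E\le0$ follows by testing on the vacuum sector.

By (a), $\pm P\cdot v\le\frac12(\bK-\mathbf E)+C(P^2+e|P|)$. This proves (b) for $|P|\le c_0$. For $|P|>c_0$, use $\bK(P)\ge-C\alpha$.
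\end{proof}

Let $\tau\le1$ be larger than the infrared cutoff of $\bK$, and call soft the photons with $|k|<\tau$. Let $\bK_\tau(P)$ be the Hamiltonian with infrared cutoff $\tau$, and $\mathbf E_\tau:=\inf\mathrm{spec}(\bK_\tau(0))$. The Fock space is the tensor product of $\cF_\tau$ and of the soft Fock space, and
\begin{equation}\label{eq:split}
\bK=\bK^\tau+W,\qquad\bK^\tau:=\bK_\tau(-P_\s)+H_\s,
\end{equation}
where $H_\s$ and $P_\s$ are the energy and the momentum of the soft photons, and
\[
W=\sum_j\Big(-\frac{q_j}{m_j}A_\s(x_j)\cdot\pi_j+\frac\alpha{2m_j}:\!A_\s(x_j)^2\!:-\,q_j\nu_jS_j\cdot B_\s(x_j)\Big).
\]
Here $\pi_j$ contains only the field with $|k|\ge\tau$. The soft fields satisfy
\begin{gather*}
\|A_\s^-\psi\|\lesssim\tau^{1/2}\|H_\s^{1/2}\psi\|,\qquad\|B_\s^-\psi\|\lesssim\tau^{3/2}\|H_\s^{1/2}\psi\|,\\
\|A_\s^+\psi\|\lesssim\tau^{1/2}\|H_\s^{1/2}\psi\|+\tau\|\psi\| .
\end{gather*}
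Therefore
\begin{equation}\label{eq:W}
\langle\psi,W\psi\rangle=-\sum_j\frac{2q_j}{m_j}\mathrm{Re}\langle\pi_j\psi,A_\s^-(x_j)\psi\rangle+O\big(\alpha\tau\|H_\s^{1/2}\psi\|^2+e\tau^{3/2}\|H_\s^{1/2}\psi\|\|\psi\|\big).
\end{equation}

\begin{lemma}\label{lm:split}
We have $\bK^\tau-\mathbf E_\tau\ge\frac34H_\s$ and
\[
\pm W\le\tfrac12(\bK^\tau-\mathbf E_\tau)+C(\alpha^2\tau+\alpha\tau^3),\qquad0\le\mathbf E_\tau-\mathbf E\lesssim\alpha^2\tau+\alpha\tau^3 .
\]
\end{lemma}

\begin{proof}
The first inequality follows from Lemma \ref{lm:rough}(b) and $|P_\s|\le H_\s$. Lemma \ref{lm:rough}(a), applied to $\bK^\tau$, gives $\|\pi_j\psi\|\lesssim\|(\bK^\tau-\mathbf E_\tau)^{1/2}\psi\|+e\|\psi\|$. Inserting this into \eqref{eq:W} proves the bound on $W$, and with it the upper bound on $\mathbf E_\tau-\mathbf E$. Finally $\mathbf E\le\mathbf E_\tau$, because $W$ has zero expectation in the soft vacuum.
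\end{proof}

\begin{lemma}\label{lm:gap}
Suppose that the infrared cutoff of $\bK$ is $\sigma=\alpha^{1+\delta}$, with $\delta<1$. If $\Pi_\Omega\psi=0$, then
\[
\langle\psi,(\bK-\mathbf E)\psi\rangle\ge\frac\sigma4\|\psi\|^2\qquad\text{and}\qquad\langle\psi,(\bK-\mathbf E)\psi\rangle\ge c\alpha^\delta\langle\psi,T\psi\rangle .
\]
\end{lemma}

\begin{proof}
Lemma \ref{lm:split} with $\tau=\alpha^{1/2}$ gives $\bK-\mathbf E\ge\frac12(\bK^\tau-\mathbf E_\tau)-C\alpha^{5/2}$. The operator $\bK^\tau$ commutes with the number of soft photons. If there is a soft photon, then $\bK^\tau-\mathbf E_\tau\ge\frac34\sigma$. If there is none and $\Pi_\Omega\psi=0$, then there is a photon with $|k|\ge\tau$, and Lemma \ref{lm:rough}(a) gives the lower bound $c\tau-C\alpha\ge\sigma$. This proves the first inequality. The second follows from the first and from $T\lesssim\bK-\mathbf E+\alpha$.
\end{proof}

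\end{document}
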